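\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,bm,mathrsfs,enumitem}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cols}{\mathscr{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}

\title{Transversals without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A copy of a graph $H$ in a collection of graphs is \emph{transversal} if its edges come from distinct members of the collection. Cheng and Staden proved a blow-up lemma for transversal copies of separable bounded degree graphs, and asked whether separability can be dropped. We show that it can. More generally, we prove a blow-up lemma for all bounded degree linear $k$-uniform hypergraphs which assumes only weak regularity of the host.

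It follows that every large uniformly dense $k$-uniform hypergraph on $n$ vertices with minimum vertex degree $\Omega(n^{k-1})$ contains every bounded degree linear $k$-uniform hypergraph on $n$ vertices. We also characterise the spanning $k$-partite hypergraphs that appear in every weakly superregular $k$-tuple, among those of bounded degree whose non-linear pieces are bounded in a natural sense.
\end{abstract}

\section{Introduction}

\subsection{Transversal embedding}

Let $\bm G=(G_c:c\in\Cols)$ be a collection of graphs on one vertex set $V$, indexed by a set $\Cols$ of \emph{colours}. A \emph{transversal embedding} of a graph $H$ consists of injections $\tau:V(H)\to V$ and $\sigma:E(H)\to\Cols$ with $\tau(x)\tau(y)\in G_{\sigma(xy)}$ for all $xy\in E(H)$. We are interested in the case where both maps are bijections, so that no vertex and no colour can be spared.

Minimum degree conditions for such embeddings were found by Joos and Kim~\cite{JK} for Hamilton cycles, by Montgomery, M\"uyesser and Pehova~\cite{MMP} for factors and trees, and by Chakraborti, Im, Kim and Liu~\cite{CIKL} for graphs of small bandwidth. In each case $H$ is easily cut into small pieces. An $n$-vertex graph is \emph{$\mu$-separable} if deleting some set of at most $\mu n$ vertices leaves components of order at most $\mu n$. For small $\mu$ this excludes expanders, and hence almost all cubic graphs.

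Cheng and Staden~\cite{CS} developed the regularity method for graph collections. Their main theorem is a transversal analogue of the blow-up lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS} for separable graphs $H$. It has since been applied in~\cite{CRWZ,CS2}, and to our knowledge it is the most general result of its kind; see the survey~\cite{SWW}. The rainbow blow-up lemmas of~\cite{EGJ,GJ} do not assume separability, but they need spare colours. In~\cite[Section~6]{CS}, Cheng and Staden ask whether their lemma holds for every graph of bounded degree.

\subsection{A transversal blow-up lemma}

We answer this question using the same notion of regularity as in~\cite{CS}. A \emph{$k$-graph} is a $k$-uniform hypergraph.

\begin{defn}
A $k$-partite $k$-graph with parts $V_1,\dots,V_k$ is \emph{$(\eps,d)$-half-superregular} if
\begin{itemize}
\item any sets $V_i'\subseteq V_i$ with $|V_i'|\ge\eps|V_i|$ for all $i\in[k]$ span at least $d\prod_i|V_i'|$ edges;
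\item for each $i\in[k]$, every vertex of $V_i$ lies in at least $d\prod_{j\ne i}|V_j|$ edges.
\end{itemize}
A collection $(G_c:c\in\Cols)$ of bipartite graphs with parts $V_1,V_2$ has this property if the $3$-graph $\{xyc:xy\in G_c\}$ with parts $V_1,V_2,\Cols$ does.
\end{defn}

\begin{theo}[Transversal blow-up lemma]\label{th:trans}
For all $\nu,d,\delta,\Delta>0$ there exist $\eps,\alpha>0$ and $m_0$ such that the following holds for all $m\ge m_0$.
\begin{itemize}
\item Let $R$ be a graph on $[r]$ with $\Delta(R)\le\Delta$. Let $V_1,\dots,V_r$ be disjoint sets with $m\le|V_i|\le m/\delta$, and let $\Cols_{ij}$, for $ij\in E(R)$, be disjoint colour sets with $|\Cols_{ij}|\ge\delta m$.
\item For each $ij\in E(R)$, let $(G_c:c\in\Cols_{ij})$ be an $(\eps,d)$-half-superregular collection with parts $V_i,V_j$.
\item Let $H$ be a graph with $\Delta(H)\le\Delta$ and a vertex partition $X_1,\dots,X_r$ with $|X_i|=|V_i|$. Suppose it has exactly $|\Cols_{ij}|$ edges between $X_i$ and $X_j$ for each $ij\in E(R)$, and no others.
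\item For at most $\alpha m$ vertices $x$ in each $X_i$, let $T_x\subseteq V_i$ be a target set with $|T_x|\ge\nu m$.
\end{itemize}
Then $H$ has a transversal embedding which maps each $X_i$ onto $V_i$ and maps $x$ into $T_x$ whenever $T_x$ is defined.
\end{theo}

Up to rescaling $d$, this is~\cite[Theorem~1.8]{CS} with separability removed. In addition, the constants depend only on the maximum degree of $R$, and not on $r$.

\subsection{Applications to uniformly dense hypergraphs and collections}

An $n$-vertex $k$-graph is \emph{$(d,\eta)$-dense} if, for all vertex sets $U_1,\dots,U_k$, at least $d\prod_i|U_i|-\eta n^k$ tuples in $U_1\times\dots\times U_k$ form edges. A hypergraph is \emph{linear} if distinct edges share at most one vertex. Weak conditions of this kind suffice to count small linear hypergraphs~\cite{CHPS,KNRS}. Together with a minimum degree condition, they are known to force $F$-factors for linear $F$ (Lenz and Mubayi~\cite{LM}) and loose Hamilton cycles (Lenz, Mubayi and Mycroft~\cite{LMM}). For $k=3$ they also force $1$-expansions of separable bounded degree graphs~\cite[Theorem~1.6]{CS}. Here the \emph{$1$-expansion} of a graph is formed by adding a new private vertex to each edge. The next theorem contains all three results.

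\begin{theo}\label{th:dense}
For all integers $k\ge2$, $\Delta\ge 1$ and all $d,\beta>0$ there exist $\eta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Every $(d,\eta)$-dense $k$-graph on $n$ vertices with minimum vertex degree at least $\beta n^{k-1}$ contains every linear $k$-graph $H$ with at most $n$ vertices and $\Delta(H)\le\Delta$.
\end{theo}

A collection on $n$ vertices is \emph{$(d,\eta)$-dense} if $\sum_{c\in\Cols'}e_{G_c}(A,B)\ge d|\Cols'||A||B|-\eta n^3$ for all vertex sets $A,B$ and all $\Cols'\subseteq\Cols$. In such a collection we can also prescribe a colour pattern, up to renaming the colours.

\begin{theo}\label{th:pattern}
For all $\Delta,d,\delta,\beta>0$ there exist $\eta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $(G_c:c\in\Cols)$ be a $(d,\eta)$-dense collection on a set $V$ of size $n$, with $|\Cols|\ge\delta n$. Suppose that $\sum_c d_{G_c}(v)\ge\beta|\Cols|n$ for all $v\in V$ and $e(G_c)\ge\beta n^2$ for all $c\in\Cols$. Let $H$ be an $n$-vertex graph with $\Delta(H)\le\Delta$, and let $\chi:E(H)\to\Cols$ be a proper edge-colouring using each colour at least once and at most $\Delta$ times. Then there are bijections $\tau:V(H)\to V$ and $\sigma:\Cols\to\Cols$ with $\tau(x)\tau(y)\in G_{\sigma(\chi(xy))}$ for all $xy\in E(H)$.
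\end{theo}

The case where $\chi$ is injective and $H$ is separable is~\cite[Theorem~1.2]{CS}.

\subsection{Beyond linear hypergraphs}

Problem~6.2 of~\cite{CS} asks which hypergraphs embed in every weakly superregular triple. Let $H$ be a $k$-partite $k$-graph. Two vertices $x,x'$ in the same part are \emph{tied} if there are edges $e\ni x$ and $e'\ni x'$ with $|e\cap e'|\ge2$. The classes of the equivalence relation generated by ties are \emph{bundles}, and $x$ is \emph{solitary} if $\{x\}$ is a bundle. Thus $H$ is linear exactly when all its vertices are solitary.

\begin{theo}\label{th:nonlinear}
Let $k\ge3$. Below, $G$ and $H$ are $k$-partite $k$-graphs with parts $V_i$ and $X_i$ respectively, where $m\le|X_i|=|V_i|\le m/\delta$, and embeddings map $X_i$ onto $V_i$.
\begin{enumerate}[label=(\roman*)]
\item For all $\Delta,s\in\mathbb N$ and $d,\delta>0$ there exist $\eps>0$, $L$ and $m_0$ such that the following holds for $m\ge m_0$. Suppose that $\Delta(H)\le\Delta$, all bundles have size at most $s$, and every $X_i$ contains at least $L$ solitary vertices. Then $H$ embeds in every $(\eps,d)$-half-superregular $G$.
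\item For every $L\in\mathbb N$ there is $d>0$ such that, for all $\eps,\delta>0$ and all large $m$, the following holds. If some $X_i$ contains fewer than $L$ solitary vertices, then $H$ fails to embed in some $(\eps,d)$-half-superregular $G$.
\end{enumerate}
\end{theo}

So a sequence of spanning hypergraphs with bounded degrees and bounded bundles can be embedded at every positive density if and only if the number of solitary vertices in each part tends to infinity. The closest earlier result is due to Ding, Han, Sun, Wang and Zhou~\cite{DHSWZ}. In our terms, they showed that for a fixed $k$-partite $F$, uniform density and positive minimum degree force an $F$-factor exactly when $F$ has a solitary vertex.

Theorem~\ref{th:nonlinear} also settles the case, raised in~\cite[Section~6]{CS}, where each edge $e$ of a bounded degree bipartite graph must receive a bounded number $t_e\ge1$ of private colours. The condition is that the number of edges with $t_e=1$ tends to infinity.

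\subsection{The statement of the main result}

Theorems~\ref{th:trans}--\ref{th:pattern} all follow from the next result. A random injection $\psi$ is \emph{$\lambda$-vertex-spread} if, for every vertex set $S$ and every map $\sigma$ on $S$, we have $\Prob(\psi|_S=\sigma)\le\lambda^{|S|}$.

\begin{theo}[Blow-up lemma for linear hypergraphs]\label{th:main}
For all integers $k\ge2$, $\Delta\ge1$ and all $\nu,d,\delta>0$ there exist $\eps,\alpha,K>0$ and $m_0$ such that the following holds for all $m\ge m_0$.
\begin{itemize}
\item Let $R$ be a $k$-graph on $[r]$ with $\Delta(R)\le\Delta$.
\item Let $G$ be a $k$-graph with vertex partition $V_1,\dots,V_r$, where $m\le|V_i|\le m/\delta$, such that $G[V_{i_1},\dots,V_{i_k}]$ is $(\eps,d)$-half-superregular for each $i_1\dots i_k\in E(R)$.
\item Let $H$ be a linear $k$-graph with $\Delta(H)\le\Delta$ and vertex partition $X_1,\dots,X_r$, where $|X_i|=|V_i|$, such that sending each $X_i$ to $i$ maps edges of $H$ onto edges of $R$.
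\item For at most $\alpha m$ vertices $x$ in each $X_i$, let $T_x\subseteq V_i$ satisfy $|T_x|\ge\nu m$.
\end{itemize}
Then $H$ has an embedding in $G$ which maps each $X_i$ onto $V_i$ and maps $x$ into $T_x$ whenever $T_x$ is defined. Moreover, there is a $(K/m)$-vertex-spread distribution on such embeddings.
\end{theo}

Keevash's hypergraph blow-up lemma~\cite{Keevash} does not require linearity, but it needs a much stronger form of regularity. For $k=2$, spread versions of the blow-up lemma are due to Nenadov and Pham~\cite{NP} and to Allen, B\"ottcher, Kohayakawa and Neve~\cite{ABKN}. Our proof uses no earlier blow-up lemma.

\subsection{Notation and organisation}

\textbf{Notation.} Constants in a hierarchy $a\ll b\ll\cdots$ are chosen from right to left. We identify a hypergraph with its indicator function. For a function $D$ on a product of $k$ probability spaces, let
$$\|D\|_\square:=\sup\big|\E[D(z_1,\dots,z_k)u_1(z_1)\cdots u_k(z_k)]\big|,$$
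where the $u_i$ take values in $[0,1]$. We use Azuma's inequality in the following standard form. If $Y$ is a function of independent uniformly random orderings of sets of total size $n$, and one transposition changes $Y$ by at most $\lambda$, then $\Prob(|Y-\E Y|\ge t)\le2e^{-t^2/(2n\lambda^2)}$.

\medskip\noindent\textbf{Organisation.} Section~\ref{sec:sys} states a weighted embedding theorem and sketches its proof. Section~\ref{sec:lemmas} contains the lemmas needed for it. In Section~\ref{sec:proof} we prove it and deduce Theorem~\ref{th:main}. Theorems~\ref{th:trans}--\ref{th:pattern} are proved in Section~\ref{sec:apps} and Theorem~\ref{th:nonlinear} in Section~\ref{sec:nonlinear}. We finish with some open questions in Section~\ref{sec:conclude}.

\section{Weighted systems}\label{sec:sys}

\subsection{Systems of constraints}

Let $X=X_1\cup\dots\cup X_r$ and $V=V_1\cup\dots\cup V_r$ be partitions with $|X_i|=|V_i|$. We call the elements of $X$ \emph{variables} and the sets $X_i$ \emph{clusters}. Put $V_x:=V_i$ for $x\in X_i$, and $V^S:=\prod_{x\in S}V_x$. A \emph{constraint} is a non-empty set $a\subseteq X$ equipped with a \emph{weight} $f_a:V^a\to[0,1]$. Different constraints may have the same underlying set. Two variables, or two clusters, are \emph{adjacent} if some constraint meets both, and distances refer to this relation.

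For a set $F$ of constraints and $z\in V^X$, let $w_F(z):=\prod_{a\in F}f_a(z|_a)$. Let $F^a$ be the set of members of $F$ disjoint from $a$. Let $\Omega\subseteq V^X$ be the set of bijections. We write $\E_z$ for the average over $V^X$ and $\E_\psi$ for the average over $\Omega$, and set
$$Z(F):=\E_\psi\, w_F(\psi).$$
If $Z(F)>0$, then $\Prob_F$ and $\E_F$ refer to the distribution on $\Omega$ proportional to $w_F$.

\begin{defn}[System]
An \emph{$(m,\eps,\alpha,d,\Delta)$-system} is a family $\mc A$ of constraints, each designated as either \emph{regular} or a \emph{restriction}, such that the following hold for some $\rho\in[d,1]$.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $m\le|V_i|\le m/d$ for all $i$. Each constraint has at most $\Delta$ variables, each variable lies in at most $\Delta$ constraints, and each cluster is adjacent to at most $\Delta$ others.
\item\label{S2} Each regular constraint $e$ has at most one variable in each cluster. For every $F\subseteq\mc A-e$ and every assignment of values to $X\sm e$, the function $(f_e-\rho)w_F$ on $V^e$ satisfies $\|(f_e-\rho)w_F\|_\square\le\eps$.
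\item\label{S3} If $F$ is the set of regular constraints containing a variable $x$, then $\E_z[w_F\mid z_x=v]\ge d$ for every $v\in V_x$.
\item\label{S4} The restrictions are pairwise disjoint, each has $\E_zf_a\ge d$, and at most $\alpha m$ of them meet any one cluster.
\end{enumerate}
\end{defn}

\begin{theo}\label{th:system}
For all $d>0$ and $\Delta\in\mathbb N$ there exist $\eps,\alpha,K>0$ and $m_0$ such that every $(m,\eps,\alpha,d,\Delta)$-system $\mc A$ with $m\ge m_0$ has $Z(\mc A)>0$. Moreover, $\Prob_{\mc A}$ is $(K/m)$-vertex-spread.
\end{theo}

\subsection{Sketch of the proof}

We add the constraints one at a time and show by induction that each reduces $Z$ by at most a constant factor. The bijection is spanning throughout, so there is no need to cut $H$ into pieces.

If a linear number of variables are unconstrained, regularity shows directly that a new regular constraint multiplies $Z$ by about $\rho$ (Lemma~\ref{lm:pool}). The induction hypothesis lets us create such a pool of variables at a small exponential cost, which gives a nearly sharp lower bound on $Z(F)$. Bijections admitting few local switchings have exponentially smaller total weight, so a typical bijection admits many (Lemmas~\ref{lm:one} and~\ref{lm:many}). These switchings show that even a single unconstrained variable has a roughly uniform value (Lemma~\ref{lm:flat}). This is enough to add the next constraint.

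The idea of following a count through a sequence of edge changes, while proving that certain weights stay flat, comes from Johansson, Kahn and Vu~\cite{JKV}. The induction on ratios is modelled on the proof of the Lov\'asz local lemma, and our switches resemble the absorbers of Lenz and Mubayi~\cite{LM}.

\section{Switching lemmas}\label{sec:lemmas}

In this section and in the proof of Theorem~\ref{th:system}, fix
$$0<1/m\ll\eps\ll\alpha\ll\gamma\ll\xi\ll p\ll c\ll d,1/\Delta,\qquad q:=p^{\Delta^2+1},\qquad \kappa:=c^3,$$
and an $(m,\eps,\alpha,d,\Delta)$-system $\mc A$. Constants implicit in $O(\cdot)$ depend only on $d$ and $\Delta$. Note that a constraint meets at most $\Delta^2$ constraints. We call $F\subseteq\mc A$ \emph{robust} if
$$Z(F')\ge q^{|F'\sm F''|}Z(F'')\qquad\text{for all }F''\subseteq F'\subseteq F.$$
Subsets of a robust set are robust, and a robust set $F$ has $Z(F)>0$.

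\begin{lemma}[Adding a constraint using a pool]\label{lm:pool}
Let $e$ be regular, let $J\subseteq\mc A-e$, and let $g:\Omega\to[0,1]$ depend only on the values on a set $S\subseteq X\sm e$. Suppose that each cluster meeting $e$ contains at least $\alpha m$ variables outside $S\cup e\cup\bigcup_{a\in J}a$. Then, with $\eps':=\eps(\alpha d)^{-\Delta}$,
$$\big|\E_\psi[(f_e-\rho)w_Jg]\big|\le\eps'\,\E_\psi[w_{J^e}\,g].$$
\end{lemma}

\begin{proof}
Let $W$ be the set of these unused variables, and condition on $\psi$ outside $e\cup W$. This determines $w_{J^e}g$. The variables of $e$ lie in different clusters, so $\psi|_e$ is now uniform on a product $\prod_{x\in e}U_x$ with $|U_x|\ge\alpha m\ge\alpha d|V_x|$. Test~\ref{S2} against the indicators of the $U_x$. This bounds the conditional expectation of $(f_e-\rho)w_{J\sm J^e}$ by $\eps'$ in absolute value.
\end{proof}

Fix $F\subseteq\mc A$ and $i\in[r]$. A \emph{switch in $X_i$} consists of a \emph{centre} $x_j\in X_i$ and a \emph{partner} $y^*$ for each $y\in N_j$. Here $N_j$ is the set of variables other than $x_j$ that share a regular constraint of $F$ with $x_j$, and $y^*$ lies in the same cluster as $y$. The centre and the partners are the \emph{anchors} of the switch. A family of switches is \emph{scattered} if any two of its anchors are at distance at least $7$, and every anchor is at distance at least $4$ from every restriction.

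For the $j$th switch of a scattered family, define the following.
\begin{itemize}
\item $B_j$ consists of $N_j$ and the anchors.
\item $S_j$ is the union of $B_j$ and the constraints of $F$ meeting $B_j$.
\item $E_j$ is the set of constraints of $F$ meeting $S_j$, and $S_j^+$ is the union of these constraints and $S_j$.
\end{itemize}
Each $S_j^+$ lies within distance $3$ of the anchors of its switch. So the sets $S_j^+$ are pairwise disjoint and have size $O(1)$, and all members of $E_j$ are regular.

Given $z\in V^X$ and $v\in V_i$, obtain $z'$ from $z$ by exchanging the values at $y$ and $y^*$ for every $y\in N_j$, and giving $x_j$ the value $v$. Set
$$A_j^v(z):=\prod_{e\in F:\ e\cap B_j\ne\emptyset}f_e(z'|_e).$$
This depends only on $z|_{S_j}$. For $t:V_i\to[0,1]$, let $\bar t$ be the average of $t$.

\begin{lemma}[One switch]\label{lm:one}
For all $v\in V_i$ and $t:V_i\to[0,1]$,
$$\E_zw_{E_j}=\rho^{|E_j|}\pm O(\eps)\qquad\text{and}\qquad \E_z\big[w_{E_j}(z)A_j^v(z)t(z_{x_j})\big]\ge2c\bar t-O(\eps).$$
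\end{lemma}

\begin{proof}
For the first statement, use~\ref{S2} to replace the weights by $\rho$ one at a time.

For the second, write $u:=z_{x_j}$, $\phi:=(z_y)_{y\in N_j}$ and $\phi':=(z_{y^*})_{y\in N_j}$, and let $\omega$ list all other values. Both $\phi$ and $\phi'$ are uniform on $V^{N_j}$. Factorise
$$w_{E_j}=s(u,\phi)\,g_1(\phi,\omega)\,g_2(\phi',\omega)\,g_3(\omega),$$
where $s$ collects the constraints containing $x_j$, $g_1$ the other constraints meeting $N_j$, $g_2$ those containing a partner, and $g_3$ the rest. Then $A_j^v=s(v,\phi')g_1(\phi',\omega)g_2(\phi,\omega)$. With $h(\phi,\omega):=g_1(\phi,\omega)g_2(\phi,\omega)$, the quantity to be averaged is
$$t(u)\,s(u,\phi)\,h(\phi,\omega)\cdot s(v,\phi')\,h(\phi',\omega)\cdot g_3(\omega).$$
Since the family is scattered, each factor of $g_2(\phi,\omega)$ involves exactly one coordinate of $\phi$, and it involves no coordinate of $\omega$ used by $g_1$. So each factor of $g_2$ shares at most one argument with $s$ and $g_1$ together.

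Fix $\phi'$ and $\omega$. Now $t(u)g_2(\phi,\omega)$ is a product of functions of single variables, so~\ref{S2} lets us replace the factors of $s(u,\phi)$ by $\rho$ one at a time. The average is therefore at least $d^\Delta\bar t\,Q-O(\eps)$, where
\begin{align*}
Q&:=\E\big[g_3(\omega)\,h(\phi,\omega)\,s(v,\phi')h(\phi',\omega)\big]\\
&\ge\E_\omega\Big[\big(g_3(\omega)\,\E_\phi[s(v,\phi)h(\phi,\omega)]\big)^2\Big]\ge\big(\E[g_3(\omega)s(v,\phi)h(\phi,\omega)]\big)^2 .
\end{align*}
The first inequality holds because $s(v,\phi)$ and $g_3(\omega)$ lie in $[0,1]$.

In the last expectation, use~\ref{S2} to replace by $\rho$ the factors of $g_3$, then those of $g_2$, then those of $g_1$. This is legitimate for $g_3$ because~\ref{S2} allows arbitrary values outside the constraint. It is legitimate for a factor of $g_2$ because $sg_1$ depends on only one of its arguments. For $g_1$, only genuine constraints remain, with $x_j$ given the value $v$. We are left with $\E_\phi s(v,\phi)$, which is at least $d$ by~\ref{S3}. Hence $Q\ge d^{2|E_j|+2}-O(\eps)$, and the lemma follows from the choice of $c$.
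\end{proof}

\begin{lemma}[Many switches]\label{lm:many}
Let $F$ be robust, and take a scattered family of $n:=\lfloor\gamma m\rfloor$ switches in $X_i$. Let $v\in V_i$ and $t:V_i\to[0,1]$, and put $Y_j(z):=A_j^v(z)t(z_{x_j})$. Then
$$\Prob_F\Big(\sum_{j\le n}Y_j<(c\bar t-\xi)n\Big)\le e^{-\xi n/2}.$$
\end{lemma}

\begin{proof}
Let $I$ be the union of the clusters at distance at most $4$ from $X_i$, so that $I$ contains every $S_j^+$. In each of the $O(1)$ clusters at distance at most $5$ from $X_i$, choose a pool of $\lceil\alpha m\rceil$ variables outside $\bigcup_jS_j^+$. Obtain $J$ from $F$ by deleting all constraints that meet a pool and all restrictions that meet $I$. Then $|F\sm J|=O(\alpha m)$.

Partition $J=J_0\cup J_1\cup E_1\cup\dots\cup E_n$, where $J_0$ consists of the members disjoint from $I$. The $O(m)$ members of $J\sm J_0$ are regular, and every cluster that they meet has a pool.

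\medskip\noindent\textbf{Step 1: a lower bound.} Let $J'\subseteq J$ and $e\in J\sm(J_0\cup J')$. Lemma~\ref{lm:pool} and robustness give $Z(J'+e)\ge(\rho-\eps'q^{-\Delta^2})Z(J')\ge(\rho-\alpha)Z(J')$. Therefore
\begin{equation}\label{eq:lower}
Z(F)\ge q^{O(\alpha m)}Z(J)\ge q^{O(\alpha m)}(\rho-\alpha)^{|J\sm J_0|}Z(J_0).
\end{equation}

\noindent\textbf{Step 2: an upper bound.} Let $h_j:=(1-Y_j/2)w_{E_j}$ and $\theta_j:=\E_zh_j$. By Lemma~\ref{lm:one},
\begin{equation}\label{eq:theta}
q\le\theta_j\le\rho^{|E_j|}-c\bar t+O(\eps)\le(\rho-\alpha)^{|E_j|}e^{-c\bar t+O(\alpha)}.
\end{equation}
Put $\ell:=\sum_j|S_j^+|=O(n)$ and $\Lambda:=(1-\ell/m)^{-\ell}=e^{O(\gamma n)}$. We claim that for all $J'\subseteq J_0\cup J_1$ and $P\subseteq[n]$,
\begin{equation}\label{eq:upper}
\E_\psi\Big[w_{J'}\prod_{j\in P}h_j\Big]\le U(J',P):=\Lambda\,Z(J'\cap J_0)\,(\rho+\alpha)^{|J'\cap J_1|}\prod_{j\in P}\theta_j .
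\end{equation}
We use induction on $|J'\cap J_1|$. If $J'\subseteq J_0$, then $w_{J'}$ and $\prod_j h_j$ depend on different clusters, so they are independent. On $\bigcup_jS_j^+$, the law of a uniform $\psi$ is pointwise at most $\Lambda$ times the law of a uniform $z$. Since the $S_j^+$ are disjoint, \eqref{eq:upper} follows.

Otherwise choose $e\in J'\cap J_1$, and note that $e$ misses every $S_j$. Apply Lemma~\ref{lm:pool} to the constraints $(J'-e)\cup\bigcup_{j\in P}E_j$ with $g=\prod_{j\in P}(1-Y_j/2)$. In the error term, discard every $h_j$ for which $S_j^+$ meets $e$, and let $P'$ index those that remain. By induction, the left side of~\eqref{eq:upper} is at most
$$\rho\,U(J'-e,P)+\eps'\,U\big((J'-e)^e,P'\big).$$
The last term omits at most $\Delta^2$ constraints and at most $\Delta$ indices. Each omission multiplies $U$ by at most $1/q$, by robustness, \eqref{eq:theta} and $\rho\ge q$. As $\eps'q^{-\Delta^2-\Delta}\le\alpha$, this proves~\eqref{eq:upper}.

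\medskip\noindent\textbf{Step 3: comparison.} We have $w_F\le w_J$, and $e^{-y}\le1-y/2$ for $y\in[0,1]$. So \eqref{eq:lower}--\eqref{eq:upper} give
$$\E_Fe^{-\sum_jY_j}\le\frac{U(J_0\cup J_1,[n])}{Z(F)}\le\exp\big(-c\bar tn+O(\gamma n)+O(\alpha m\log(1/q))\big)\le e^{(-c\bar t+\xi/2)n}.$$
Markov's inequality completes the proof.
\end{proof}

\begin{lemma}[Unconstrained variables]\label{lm:flat}
Let $F$ be robust and let $x\in X_i$ lie in no constraint of $F$. Let $T\subseteq X\sm\{x\}$ with $|T|\le\Delta^3$, and let $u:V^T\times V_x\to[0,1]$. Write $\bar u$ for the average of $u$ over its last coordinate, and view $u$ and $\bar u$ as functions of $\psi$. Then
$$\E_Fu\ge\kappa\,\E_F\bar u-2\xi\qquad\text{and}\qquad\E_F\bar u\ge\kappa\,\E_Fu-m^{-2}.$$
\end{lemma}

\begin{proof}
Let $N\in[cm/2,cm]$ be a multiple of $\lfloor\gamma m\rfloor$. Greedily choose a scattered family of $N$ switches in $X_i$ whose anchors are at distance at least $4$ from $T\cup\{x\}$. This is possible because, by~\ref{S1} and~\ref{S4}, only $O(cm)$ variables in any cluster are ever excluded.

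Let $\mc G$ be the event that
$$\sum_{j\le N}A_j^v(\psi)\,t(\psi(x_j))\ge(c\bar t-\xi)N$$
holds for every $v\in V_i$, both for $t\equiv1$ and for every $t=u(\tau,\cdot)$ with $\tau\in V^T$. There are $m^{O(1)}$ pairs $(v,t)$. Split the family into subfamilies of size $\lfloor\gamma m\rfloor$. Lemma~\ref{lm:many} and a union bound then give $\Prob_F(\mc G)\ge1-m^{-2}$.

Obtain $\psi^j$ from $\psi$ by exchanging the values at $x$ and $x_j$, and at $y$ and $y^*$ for all $y\in N_j$. The map $\psi\mapsto\psi^j$ is an involution of $\Omega$ which preserves $\tau:=\psi|_T$. Put $A_j:=A_j^{\psi(x)}(\psi)$. The only constraints of $F$ whose weights can change are those meeting $B_j$, and all weights are at most $1$. So $w_F(\psi^j)\ge w_F(\psi)A_j$. Hence every non-negative function $g$ on $\Omega$ satisfies
$$\E_F[g(\psi)]\ge\E_F[A_j\,g(\psi^j)].$$
Taking $g=u(\tau,\psi(x))$ and summing over $j$ gives
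$$N\,\E_Fu\ge\E_F\sum_jA_j\,u(\tau,\psi(x_j))\ge N\big(c\,\E_F\bar u-\xi-m^{-2}\big).$$
Next take $g=u(\tau,\psi(x_j))$. The values $\psi(x_j)$ are distinct, so
$$|V_i|\,\E_F\bar u\ge\E_F\sum_ju(\tau,\psi(x_j))\ge\E_F\Big[u\sum_jA_j\Big]\ge\frac{cN}{2}\,\E_F[u\one_{\mc G}].$$
Both statements follow, as $cN/(2|V_i|)\ge c^2d/4\ge\kappa$.
\end{proof}

\section{Proof of the blow-up lemma}\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:system}}

\begin{proof}
We prove the following by induction on $|F|$.
\begin{quote}
$(*)$ If $a\in F\subseteq\mc A$, and $a$ is either regular or disjoint from all other members of $F$, then $Z(F)\ge pZ(F-a)$.
\end{quote}
First note that if $(*)$ holds for all subsets of $F$, then $F$ is robust. Indeed, given a restriction $a\in F'\subseteq F$, we can remove the at most $\Delta^2$ regular constraints meeting $a$, and then $a$ itself. Since removing constraints does not decrease $Z$, this gives $Z(F')\ge qZ(F'-a)$.

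Now let $F$ and $a$ be as in $(*)$. By induction, $F-a$ is robust, and hence so is $F^a$. Let $g$ be the product of the weights of the members of $F-a$ that meet $a$. Then
$$\frac{Z(F)}{Z(F^a)}=\E_{F^a}[f_ag]\qquad\text{and}\qquad\frac{Z(F-a)}{Z(F^a)}=\E_{F^a}[g]\ge q^{\Delta^2}.$$
Let a bar denote averaging over $V^a$. We have $\overline{f_ag}\ge d\bar g-\eps$ pointwise. This is~\ref{S2} if $a$ is regular; otherwise $g=1$ and it is~\ref{S4}.

The functions $g$ and $f_ag$ depend on at most $\Delta^3$ variables, and no variable of $a$ lies in a constraint of $F^a$. So we may apply Lemma~\ref{lm:flat} to the variables of $a$ in turn, using its first inequality for $f_ag$ and its second for $g$. This yields
$$\E_{F^a}[f_ag]\ge\kappa^\Delta\E_{F^a}\big[\overline{f_ag}\big]-O(\xi)\ge\kappa^\Delta d\,\E_{F^a}[\bar g]-O(\xi)\ge\kappa^{2\Delta}d\,\E_{F^a}[g]-O(\xi).$$
Since $\E_{F^a}[g]\ge q^{\Delta^2}$ and $\xi\ll p\ll c,d$, the right side is at least $p\,\E_{F^a}[g]$. This proves $(*)$. Thus $\mc A$ is robust, and in particular $Z(\mc A)>0$.

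It remains to prove spreadness. Fix $S\subseteq X$ and an injection $\sigma\in V^S$, and let $F$ consist of the constraints disjoint from $S$. By robustness,
$$\Prob_{\mc A}(\psi|_S=\sigma)\le q^{-\Delta|S|}\,\Prob_F(\psi|_S=\sigma).$$
Call $X_i$ \emph{light} if $|S\cap X_i|\le cm$, and reveal the values of the variables of $S$ in light clusters one at a time. At each step, the conditional distribution is that of the system $F$ with the revealed variables and their values deleted. At most a $c$-proportion of each $V_i$ is deleted, so this is an $(m/2,2^\Delta\eps,2\alpha,d/2,\Delta)$-system. We may assume that our hierarchy also applies to these parameters, so this system is robust. The second inequality of Lemma~\ref{lm:flat}, with $u$ the indicator of a single value, shows that each step agrees with $\sigma$ with probability at most $4/(\kappa m)$.

Finally, under $\Prob_F$ the values on $S\cap X_i$ are uniformly permuted, given all other values. So each cluster which is not light contributes a factor of at most $1/|S\cap X_i|!\le(3/(cm))^{|S\cap X_i|}$. We may therefore take $K:=4q^{-\Delta}/\kappa$.
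\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We use one standard lemma, proved for graphs by R\"odl and Ruci\'nski~\cite{RR}.

\begin{lemma}[{\cite[Lemma~2.1]{CS}}]\label{lm:RR}
Let $0<1/m\ll\eps\ll\eps_1\ll d,\delta,1/k$. Every $(\eps,d)$-half-superregular $k$-partite $k$-graph with $m\le|V_i|\le m/\delta$ has a spanning subhypergraph $G'$, of some density $\rho'\ge d^2/2$, with the following properties. Any sets $V_i'\subseteq V_i$ with $|V_i'|\ge\eps_1|V_i|$ have density $\rho'\pm\eps_1$ in $G'$, and each $v\in V_i$ has degree at least $(d^2/2)\prod_{j\ne i}|V_j|$ in $G'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $\nu,d,\delta\le1$. Put $\rho:=d^2/2$ and $d_0:=\min\{\rho^{2\Delta},\nu\delta\}$, and choose $1/m\ll\eps\ll\eps_1,\alpha\ll d_0,1/(k\Delta)$. Apply Lemma~\ref{lm:RR} at each edge of $R$. Make each edge $e$ of $H$ a regular constraint with weight $f_e:=(\rho/\rho')G'$, where $G'$ and $\rho'$ belong to the corresponding edge of $R$. Then $\|f_e-\rho\|_\square\le\eps_1$, and $f_e$ has mean at least $\rho^2$ when any one coordinate is fixed. For each target set $T_x$, add a restriction $\{x\}$ with weight $\one_{T_x}$.

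By linearity, every other constraint meets $e$ in at most one variable. So, once the values outside $e$ are fixed, $w_F$ is a product of functions of single variables, and~\ref{S2} holds. Also, the edges at a vertex $x$ are disjoint apart from $x$, so the expectation in~\ref{S3} factorises and is at least $\rho^{2\Delta}$. Conditions~\ref{S1} and~\ref{S4} are immediate. We thus have an $(m,\eps_1,\alpha,d_0,k\Delta)$-system. Every bijection of positive weight is an embedding of the required kind, so Theorem~\ref{th:system} finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{th:trans}, \ref{th:dense} and~\ref{th:pattern}}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{th:trans}]
Let $G$ be the $3$-graph $\{xyc:xy\in G_c\}$, with clusters $V_i$ and $\Cols_{ij}$. Since $|\Cols_{ij}|\le\Delta|X_i|$, all cluster sizes lie between $\delta m$ and $\Delta m/\delta$. Let $R^+$ and $H^+$ be the $1$-expansions of $R$ and $H$. Assign the new vertex of each edge between $X_i$ and $X_j$ to the cluster $\Cols_{ij}$. Then $H^+$ is linear, and Theorem~\ref{th:main} applies to $R^+$, $G$ and $H^+$, with $\delta m$ in place of $m$. The images of the old vertices define $\tau$, and the images of the new vertices define $\sigma$.
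\end{proof}

The Hajnal--Szemer\'edi theorem~\cite{HS} states that a graph of maximum degree less than $r$ can be partitioned into $r$ independent sets whose sizes differ by at most one.

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Add isolated vertices so that $H$ has $n$ vertices. Let $r:=k\Delta$, and apply the Hajnal--Szemer\'edi theorem to the graph of pairs covered by edges of $H$ to obtain $X_1,\dots,X_r$. Partition the vertices of the host at random into sets $V_i$ with $|V_i|=|X_i|$.

Let $\eta\ll\eps\ll d,\beta,1/r$. Subsets of $k$ different parts, each of relative size at least $\eps$, have density at least $d/2$. Given a vertex $v$ and a set $I$ of $k-1$ indices, the expected number of edges consisting of $v$ and one vertex from each $V_i$, $i\in I$, is at least $(\beta-o(1))\prod_{i\in I}|V_i|$. By Azuma's inequality and a union bound, some partition makes every $k$-tuple of parts $(\eps,\min\{d,\beta\}/2)$-half-superregular. Now apply Theorem~\ref{th:main} with $R$ complete.
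\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pattern}]
The $3$-graph $H^\chi:=\{xy\chi(xy):xy\in E(H)\}$ has maximum degree at most $\Delta$, and it is linear because $\chi$ is proper. Also $\delta n\le|\Cols|\le\Delta n$. Partition $V(H)$ into $\lfloor\Delta\rfloor+1$ independent sets of almost equal size, and partition $V$ at random into sets $V_i$ of the same sizes. As in the previous proof, we may assume that each triple $(V_i,V_j,\Cols)$ is $(\eps,\min\{d,\beta\}/2)$-half-superregular in the $3$-graph $\{xyc:xy\in G_c\}$. Apply Theorem~\ref{th:main} to $H^\chi$, with these triples as the edges of $R$.
\end{proof}

\section{Proof of Theorem~\ref{th:nonlinear}}\label{sec:nonlinear}

For part~(i), we merge the bundles of $H$ into blocks of a common size $b$, and arrange the vertices of $G$ into groups of $b$ similar vertices. We then apply Theorem~\ref{th:system} with blocks as variables and groups as values. The few vertices of $G$ that cannot be grouped are covered by solitary vertices.

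\subsection{A regularity lemma for tuples}

Let $G$ be a $k$-partite $k$-graph, and suppose that each part $V_i$ is partitioned into sets called \emph{types}. Let $\mu_i$ be the following distribution on $V_i^b$: choose a type $P_i$ with probability $|P_i|/|V_i|$, and then $b$ independent uniform vertices of $P_i$. Let $\mu$ be the product of the $\mu_i$, and write $\vec P=(P_1,\dots,P_k)$.

A \emph{pattern} is a set $K\subseteq[b]^k$. We view each $c\in K$ as an edge on the \emph{positions} $(1,c_1),\dots,(k,c_k)$. For $\bv_i\in V_i^b$, let
$$G_K(\bv_1,\dots,\bv_k):=\prod_{c\in K}G(\bv_1(c_1),\dots,\bv_k(c_k))\qquad\text{and}\qquad t_K(\vec P):=\E_\mu[G_K\mid\vec P].$$
A function of $(\bv_1,\dots,\bv_k)$ is \emph{$K$-admissible} if it is a product of $[0,1]$-valued functions, none of which depends on two positions in the same edge of $K$. In particular, a factor may depend arbitrarily on one $\bv_i$.

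\begin{lemma}\label{lm:types}
For all $k,b\in\mathbb N$ and $\theta>0$ there is $M$ such that the parts of any $k$-partite $k$-graph can each be partitioned into at most $M$ types so that, for every pattern $K$,
$$\E_{\vec P}\ \sup_{g\ K\text{-admissible}}\ \big|\E_\mu[(G_K-t_K(\vec P))g\mid\vec P]\big|\le\theta .$$
\end{lemma}

\begin{proof}
Let $i\in[k]$ and $\sigma\subseteq[b]^{[k]\sm\{i\}}$. For $u\in V_i$ and $\omega=(\bv_l)_{l\ne i}$, put $G_\sigma(u,\omega):=\prod_{c\in\sigma}G(u,(\bv_l(c_l))_{l\ne i})$. Define
$$\mathrm{err}_{i,\sigma}(\vec P):=\max_{A\subseteq P_i}\Big(\E_\omega\big[\mathrm{Cov}_u(\one_A(u),G_\sigma(u,\omega))^2\big]\Big)^{1/2},$$
where all vertices are independent and uniform in their types. We first find partitions with $\E_{\vec P}\,\mathrm{err}_{i,\sigma}^2\le(\theta/kb)^2$ for all $i$ and $\sigma$.

Given $\vec P$, let $\tilde\omega$ consist of $b$ independent uniform elements of $P_l\times[b]$ for each $l\ne i$. We call their second coordinates \emph{labels}. Consider the $b^{k-1}$ ways to select one of these elements for each $l\ne i$. Let $\tilde G_\sigma(u,\tilde\omega)$ be the product, over those selections whose labels form a member of $\sigma$, of $G$ evaluated at $u$ and the selected vertices. Set
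$$\Phi_{i,\sigma}:=\E_{\vec P}\,\E_{\tilde\omega}\big(\E_{u\in P_i}\tilde G_\sigma(u,\tilde\omega)\big)^2\in[0,1].$$
Expand the square using two independent copies of $u$, and fix all choices outside one part. What remains is the average, over the types of that part, of the second or $b$th power of the mean of a non-negative function on the type. By Jensen's inequality, refining the partition of any part cannot decrease any $\Phi_{i,\sigma}$.

Suppose that the desired bound fails for $(i,\sigma)$. Refine the partition of $V_i$ using all the maximising sets $A$, one for each $\vec P$. The increase in $\Phi_{i,\sigma}$ is the expected variance, within $P_i$, of the means of $\tilde G_\sigma(\cdot,\tilde\omega)$ on the new types. Since $A$ is a union of new types, this variance is at least $\mathrm{Cov}_u(\one_A,\tilde G_\sigma)^2$. With probability $b^{-b(k-1)}$, the labels in every part are $1,\dots,b$ in order, and then $\tilde G_\sigma=G_\sigma$. So $\Phi_{i,\sigma}$ increases by at least $b^{-b(k-1)}(\theta/kb)^2$. Starting from the trivial partitions, the process therefore stops after a bounded number of steps, with a bounded number of types.

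Now fix $K$, $\vec P$ and an admissible $g$. Let $z$ and $z'$ be independent samples from $\mu$ given $\vec P$. We pass from $\E[G_K(z)g(z)]$ to $\E[G_K(z')g(z)]=t_K(\vec P)\E g$ by replacing $z$ with $z'$ in the arguments of $G_K$, one position at a time.

Consider the step at a position $y$ in part $i$. Let $\sigma$ be the link of $y$ in $K$, and let $\omega$ be the current arguments of $G_K$ at the neighbours of $y$. Condition on everything except $z_y$, $z'_y$ and $\omega$. By admissibility, no factor of $g$ involves both $z_y$ and $\omega$. So the step changes $\E[a(z_y)h(\omega)G_\sigma(z_y,\omega)]$ into $\E[a(z_y)h(\omega)G_\sigma(z'_y,\omega)]$ for some $[0,1]$-valued functions $a$ and $h$. The difference is $\E_\omega[h(\omega)\mathrm{Cov}_u(a,G_\sigma)]$. As $a$ is a convex combination of indicators, this has absolute value at most $\mathrm{err}_{i,\sigma}(\vec P)$. Sum over the $kb$ positions and average over $\vec P$.
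\end{proof}

We need two further standard facts. The first concerns a $k'$-partite $k'$-graph of density $\lambda$, with any partitions into types. If we sample $h$ independent $b$-tuples in each part as above, then
\begin{equation}\label{eq:holder}
\Prob(\text{every crossing }k'\text{-tuple of sampled vertices is an edge})\ge\lambda^{(bh)^{k'}}.
\end{equation}
Indeed, for $f\ge0$, the expected product of $f$ over the $bh$ vertices sampled in one part is at least $(\E f)^{bh}$ by Jensen's inequality. Apply this and Jensen's inequality to the parts in turn.

The second is from Conlon, H\`an, Person and Schacht~\cite{CHPS}. Let $D$ be a function on a product of $k$ probability spaces with $|D|\le1$. For $\iota\in\{0,1\}^k$, let $\iota_{-i}$ be $\iota$ with its $i$th coordinate omitted. Put
$$\Psi(D):=\E\prod_{\iota\in\{0,1\}^k}D(z_{1,\iota_{-1}},\dots,z_{k,\iota_{-k}}),$$
where the $z_{i,\cdot}$ are independent samples from the $i$th space. Then
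\begin{equation}\label{eq:cube}
\|D\|_\square^{2^k}\le\Psi(D)\le2^k\|D\|_\square .
\end{equation}
The first inequality follows from $k$ applications of Cauchy--Schwarz. For the second, note that two factors share at most one argument. Fixing all arguments outside one factor leaves $k$ test functions with values in $[-1,1]$, which we split into positive and negative parts.

\subsection{Proof of Theorem~\ref{th:nonlinear}(i)}

\begin{proof}
Put $b:=s!$, $h:=b\Delta$, $\rho:=d^{b^k}$ and $L_0:=\lceil2b^2/\rho\rceil$, and let $2d_0:=\rho^h(\rho/2)^{(bh)^{k-1}}$. Choose
$$1/m\ll\eps\ll1/M\ll\theta,1/L\ll d_0,\delta,1/k,1/s,1/\Delta .$$
In this proof, constants implicit in $O(\cdot)$ depend only on $k,s,\Delta,d,\delta$. Let $\ell_i\in[L_0,L_0+b)$ be congruent to $|V_i|$ modulo $b$.

\medskip\noindent\textbf{Preparation of $H$.} Greedily choose $\ell_i$ solitary vertices in each $X_i$, called \emph{pins}, so that no bundle meets the closed neighbourhoods of two pins. We partition the other vertices of $X_i$ into ordered \emph{blocks} of size $b$, each a union of bundles, as follows.

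Each of the $O(1)$ bundles containing a neighbour of a pin starts its own block. The other bundles of size $j\in\{2,\dots,s\}$ are merged $b/j$ at a time, leaving at most one incomplete block for each $j$. We fill all incomplete blocks with solitary vertices that are neither pins nor adjacent to pins; there are enough because $L$ is large. The number of solitary vertices still unassigned is divisible by $b$, and we split them into blocks. No block contains neighbours of two different pins.

A \emph{piece} is a connected component of the graph on $E(H)$ in which edges are adjacent when they share at least two vertices. In each part, the vertices of a piece lie in one bundle. So either all edges of the piece contain a common pin, or the piece lies in $k$ blocks and defines a pattern $K$. Edges in different pieces share at most one vertex, and each block meets at most $h$ pieces.

\medskip\noindent\textbf{Step 1: weights.} Apply Lemma~\ref{lm:types} to $G$. For a pattern $K$, define $f_K$ on $\prod_iV_i^b$ by $f_K:=G_K\min\{1,\rho/t_K(\vec P)\}$ if each $\bv_i$ lies inside a type $P_i$, reading the minimum as $1$ if $t_K(\vec P)=0$. Otherwise let $f_K:=G_K$. Thus $\rho G_K\le f_K\le G_K$.

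With probability at least $1-kM\eps$, all the types in $\vec P$ satisfy $|P_i|\ge\eps|V_i|$. They then have density at least $d$, so $t_K(\vec P)\ge\rho$ by~\eqref{eq:holder}. Hence
\begin{equation}\label{eq:adm}
|\E_\mu[(f_K-\rho)g]|\le2\theta
\end{equation}
whenever $g$ is $K$-admissible for each fixed $\vec P$.

Each piece without a pin gives a regular constraint on its $k$ blocks, with weight $f_K$. Each non-isolated pin $x$, given an image $v_x$, gives a restriction on the blocks containing its neighbours. The weight of this restriction is the indicator that all edges at $x$ are mapped to edges of $G$. For now, we allow blocks to take arbitrary $b$-tuples as values, and pins to take arbitrary images.

\medskip\noindent\textbf{Step 2: estimates under $\mu$.} Let $\lambda(\bv)$ be the density of the common link of the vertices of $\bv\in V_i^b$. Call $\bv$ \emph{good} if $\lambda(\bv)\ge\rho/2$. We have the following.
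\begin{enumerate}[label=(\alph*)]
\item Take a regular constraint with pattern $K$ and a set $F$ of other constraints meeting it. Fix the values of all other blocks and pins. Then $D:=(f_K-\rho)w_F$ satisfies $\Psi(D)\le2^{k+1}\theta$.

Indeed, once $\vec P$ is fixed, $w_F$ is a constant times a product of indicators of edges from other pieces. So it is $K$-admissible, and remains so after multiplication by functions of single tuples. Now use~\eqref{eq:adm} and~\eqref{eq:cube}.
\item If a block has a good value, then the product of the regular constraints containing it has mean at least $2d_0$. Every restriction also has mean at least $2d_0$.

For the first claim, at most $h$ blocks in each other part are involved. The product is at least $\rho^h$ whenever their values span a complete $(k-1)$-partite hypergraph in the common link, so~\eqref{eq:holder} applies. For the second, apply~\eqref{eq:holder} to the link of $v_x$, which has density at least $d$.
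\item The $\mu_i$-probability $\pi$ that a tuple is not good is at most $4\theta/\rho$.

To see this, let $K$ consist of $b$ edges which differ only in part $i$, and let $g$ indicate that $\bv_i$ is not good. By~\eqref{eq:adm}, $\rho\pi-2\theta\le\E[G_Kg]=\E[\lambda g]\le\rho\pi/2$.
\end{enumerate}
Altogether, (a)--(c) concern the means of $m^{O(1)}$ functions, each bounded by $1$ in absolute value and depending on $O(1)$ independent tuples.

\medskip\noindent\textbf{Step 3: groups.} Order each type at random and cut it into $b$-tuples, discarding fewer than $b$ vertices. Let $\Gamma_i'$ be the set of tuples obtained in $V_i$. For each of the functions above, consider its average over independent uniform choices from the sets $\Gamma'_i$. The expectation of this average differs from the $\mu$-mean by $O(M/m)$, which accounts for discarded vertices and for sampling without replacement. One transposition changes the average by $O(1/m)$. By Azuma's inequality and a union bound, we may assume that all these averages are within $\theta$ of their $\mu$-means.

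Any $U\subseteq V_i$ with $|U|\ge L_0$ contains a good tuple of distinct vertices. Indeed, for a uniform $\bv\in U^b$, the degree condition and Jensen's inequality give $\E\lambda(\bv)\ge d^b\ge\rho$, while $\bv$ has a repeated vertex with probability at most $b^2/|U|\le\rho/2$.

Remove from $\Gamma_i'$ all tuples that are not good, and $L_0+b$ further tuples. Then repeatedly form good tuples from the uncovered vertices until exactly $\ell_i$ vertices remain. Let $\Gamma_i$ be the resulting set of disjoint good tuples, and assign the remaining vertices bijectively to the pins of $X_i$. By~(c), we have changed an $O(\theta)$-proportion of the tuples, so each of our averages changes by $O(\theta)$.

\medskip\noindent\textbf{Step 4: embedding.} Let the blocks in $X_i$ form a cluster with value set $\Gamma_i$. Both sets have size $(|V_i|-\ell_i)/b$. By~(a) and~\eqref{eq:cube}, condition~\ref{S2} holds with $O(\theta^{1/2^k})$ in place of $\eps$. By~(b), conditions~\ref{S3} and~\ref{S4} hold with $d_0$ in place of $d$; here we use that there are $O(1)$ restrictions, which are disjoint by the choice of blocks. Condition~\ref{S1} holds with $m/(2b)$, $\min\{d_0,\delta/2\}$ and $kh$ in place of $m$, $d$ and $\Delta$.

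Theorem~\ref{th:system} now gives a bijection from blocks to groups with positive weight. Map each block to its group in order, and each pin to its assigned vertex. This is an embedding of $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:nonlinear}(ii)}

The construction is a variant of those in~\cite{DHSWZ,LM}.

\begin{proof}
We may assume that $X_1$ has fewer than $L$ solitary vertices. Give $L$ vertices of $V_1$ the distinct labels $1,\dots,L$, and give the other vertices of $V_1$ the label $0$. Colour each pair between two different parts among $V_2,\dots,V_k$ independently and uniformly from $\{0,\dots,L\}$. Let $v_1\dots v_k$ be an edge of $G$ if every pair in $\{v_2,\dots,v_k\}$ has the label of $v_1$ as its colour.

Each crossing $k$-tuple is an edge with probability $2d:=(L+1)^{-\binom{k-1}{2}}$. By the bounded differences inequality, the density condition fails for a given choice of subsets with probability $e^{-\Omega(m^2)}$, and the degree condition fails at a given vertex with probability $e^{-\Omega(m)}$. So some outcome is $(\eps,d)$-half-superregular.

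Suppose that $H$ embeds in $G$. Distinct tied vertices of $X_1$ lie in edges sharing a pair outside $X_1$, so their images have the same label. Hence the preimages of the $L$ vertices with non-zero labels are solitary, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\noindent\textbf{Large bundles.} Theorem~\ref{th:nonlinear} does not settle Problem~6.2 of~\cite{CS} in full, because it assumes bounded degrees and bounded bundles. Some condition on bundle sizes is necessary. If the labels in the last construction are distributed evenly over $V_1$, then every bundle in $X_1$ must have size at most $\lceil|V_1|/(L+1)\rceil$. We do not know whether it suffices that $H$ has bounded degree, bundles of size $o(m)$ and $\Omega(m)$ solitary vertices in each part.

\medskip\noindent\textbf{Few colours.} Like~\cite[Theorem~1.8]{CS}, Theorem~\ref{th:trans} assumes that each colour set $\Cols_{ij}$ has linear size. Our proof uses this in Lemma~\ref{lm:many}, where the cost of creating pools in nearby clusters must be small compared with the number of switches. It would be interesting to allow clusters of very different sizes.

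\begin{thebibliography}{99}\small
\bibitem{ABKN} P.~Allen, J.~B\"ottcher, Y.~Kohayakawa and M.~Neve, Robustness of the Sauer--Spencer theorem, arXiv:2507.03676.
\bibitem{CIKL} D.~Chakraborti, S.~Im, J.~Kim and H.~Liu, A bandwidth theorem for graph transversals, preprint, 2023.
\bibitem{CRWZ} Y.~Cheng, M.~Rao, G.~Wang and Y.~Zhao, An El-Zahar type theorem in $3$-graphs under codegree condition, arXiv:2409.20535.
\bibitem{CS} Y.~Cheng and K.~Staden, Transversals via regularity, arXiv:2306.03595.
\bibitem{CS2} Y.~Cheng and K.~Staden, Stability of transversal Hamilton cycles and paths, arXiv:2403.09913.
\bibitem{CHPS} D.~Conlon, H.~H\`an, Y.~Person and M.~Schacht, Weak quasi-randomness for uniform hypergraphs, \emph{Random Structures Algorithms} 40 (2012).
\bibitem{DHSWZ} L.~Ding, J.~Han, S.~Sun, G.~Wang and W.~Zhou, $F$-factors in quasi-random hypergraphs, arXiv:2108.10731.
\bibitem{EGJ} S.~Ehard, S.~Glock and F.~Joos, A rainbow blow-up lemma for almost optimally bounded edge-colourings, arXiv:1907.09950.
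\bibitem{GJ} S.~Glock and F.~Joos, A rainbow blow-up lemma, arXiv:1802.07700.
\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, Proof of a conjecture of P.~Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970.
\bibitem{JKV} A.~Johansson, J.~Kahn and V.~Vu, Factors in random graphs, \emph{Random Structures Algorithms} 33 (2008).
\bibitem{JK} F.~Joos and J.~Kim, On a rainbow version of Dirac's theorem, \emph{Bull. London Math. Soc.} 52 (2020).
\bibitem{Keevash} P.~Keevash, A hypergraph blow-up lemma, \emph{Random Structures Algorithms} 39 (2011).
\bibitem{KNRS} Y.~Kohayakawa, B.~Nagle, V.~R\"odl and M.~Schacht, Weak hypergraph regularity and linear hypergraphs, \emph{J. Combin. Theory Ser. B} 100 (2010).
\bibitem{KSS} J.~Koml\'os, G.~N.~S\'ark\"ozy and E.~Szemer\'edi, Blow-up lemma, \emph{Combinatorica} 17 (1997).
\bibitem{LM} J.~Lenz and D.~Mubayi, Perfect packings in quasirandom hypergraphs I, \emph{J. Combin. Theory Ser. B} 119 (2016).
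\bibitem{LMM} J.~Lenz, D.~Mubayi and R.~Mycroft, Hamilton cycles in quasirandom hypergraphs, \emph{Random Structures Algorithms} 49 (2016).
\bibitem{MMP} R.~Montgomery, A.~M\"uyesser and Y.~Pehova, Transversal factors and spanning trees, \emph{Advances in Combinatorics} (2022).
\bibitem{NP} R.~Nenadov and H.~T.~Pham, Spread blow-up lemma with an application to perturbed random graphs, arXiv:2410.06132.
\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, Perfect matchings in $\eps$-regular graphs and the blow-up lemma, \emph{Combinatorica} 19 (1999).
\bibitem{SWW} W.~Sun, G.~Wang and L.~Wei, Transversal structures in graph systems: a survey, arXiv:2412.01121.
\end{thebibliography}

\end{document}
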